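\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\CMon}{\mathbf{CMon}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{Admissibility of colored symmetric operads via infinite symmetric products}
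\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pavlov and Scholbach on the admissibility and strong
admissibility of colored symmetric operads. Algebras over an operad are commutative monoids for a
Day convolution product, and attaching a cell to a commutative monoid means forming an infinite
symmetric product. The required filtration can be read off from this description, without trees or
enveloping operads. The same argument gives the rectification criterion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $O$ be a symmetric operad with set of colors $W$ in a symmetric monoidal model category $\C$.
An $O$-algebra is a family of objects $A_w$, $w\in W$, with compatible operations
\[
O(s_1,\dots,s_m;w)\otimes A_{s_1}\otimes\dots\otimes A_{s_m}\to A_w .
\]
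One calls $O$ \emph{admissible} if the colorwise weak equivalences and fibrations define a model
structure on the category $\Alg_O$ of such algebras. It is \emph{strongly admissible} if, moreover,
the forgetful functor $\Alg_O\to\C^W$ preserves cofibrant objects and cofibrations between them.
Our purpose is to give a simple proof of the main theorem of Pavlov and Scholbach
\cite[Theorem~1.1]{PS}. Its terminology is recalled in \S\ref{s:sym}.

\begin{theorem}[See Theorems \ref{t:adm} and \ref{t:strong}]\label{t:main}
Let $O$ be a $W$-colored symmetric operad in a cofibrantly generated symmetric monoidal model
category $\C$.
\begin{enumerate}[(i)]
\item Suppose that $\C$ is symmetric h-monoidal, and that either
\begin{enumerate}[(a)]
\item $\C$ is combinatorial and its weak equivalences are closed under transfinite composition, or
\item $\C$ is strongly admissibly generated and tractable.
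\end{enumerate}
Then $O$ is admissible. If $\C$ is left proper, the acyclic part of symmetric h-monoidality is
enough.
\item An admissible $O$ is strongly admissible if it is well-pointed, or if it is weakly
well-pointed and $\C$ is symmetroidal.
\end{enumerate}
For nonsymmetric operads, h-monoidality can replace symmetric h-monoidality.
\end{theorem}

The word ``strongly'' in (b), and left properness in the last sentence of (i), do not appear in the
statement of \cite[Theorem~5.11]{PS}. Both are hypotheses of Lemma~5.10(ii) there, which its proof
invokes. Examples \ref{e:one} and \ref{e:two} show that the theorem is false if either is omitted.

The difficulty in Theorem~\ref{t:main} is to describe the underlying objects of an algebra after a
cell has been attached. We do this in two steps.
\begin{enumerate}[(1)]
\item A colimit-preserving functor takes $O$-algebras to \emph{commutative monoids} in a category of
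diagrams, and an algebra is recovered from its image by evaluation.
\item Attaching a cell to a commutative monoid $A$ produces the \emph{infinite symmetric product}
of a pointed $A$-module $u\colon A\to Z$. Its transition maps $\Sym^{n-1}Z\to\Sym^nZ$ are precisely
the maps $(u^{\pp n})_{\Sigma_n}$.
\end{enumerate}
This gives part~(i). Part~(ii) follows because the cells so obtained are closed under pushout
products. The resulting cell structure is natural in the operad, so it also gives the rectification
criterion of \cite[Theorem~7.5]{PS}.

\begin{theorem}[See Theorem \ref{t:rect}]
Let $\C$ be tractable and symmetric h-monoidal, subject to the smallness conditions of
\S\ref{s:rect}. A map $f\colon O\to P$ of admissible operads induces a Quillen equivalence between
$\Alg_O$ and $\Alg_P$ if and only if $O\circ V\to P\circ V$ is a weak equivalence for all cofibrant
$V\in\C^W$. This is the case if $f$ is symmetric flat.
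\end{theorem}

The filtration of a cell attachment is due to Elmendorf and Mandell \cite[\S12]{EM}, Fresse
\cite[Proposition~18.2.11]{Fresse} and Harper \cite[\S7]{Harper}. The colored case is treated by
White and Yau \cite[Proposition~4.3.17]{WY}. The direct proofs introduce the enveloping operad of
an algebra, construct the stages and attaching maps inductively, and then identify the colimit with
the pushout. Pavlov and Scholbach instead deduce the filtration from the description of pushouts of
operads by marked trees, due to Spitzweck and to Berger and Moerdijk \cite{BM}. For strong
admissibility one then filters the enveloping operad as well; see \cite[Proposition~5.3.2]{WY},
\cite[Lemma~6.4]{PS} and the accounts of Mandell \cite{Mandell} and Carmona \cite{Carmona}. We need
none of these constructions. The only algebra structure that has to be put on a colimit is the
evident multiplication on $\colim_n\Sym^nZ$.

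The ingredients of our argument are known, and what we contribute is their combination. Step~(1)
rests on Day's convolution \cite{Day} and on the classical symmetric monoidal envelope of an operad
\cite{BV,EM2}. Batanin and White \cite{BW} use a related convolution to transfer semimodel
structures for $\Sigma$-free operads in sets, and Blans and Linskens \cite{BL} use envelopes to
compute colimits of algebras in $\infty$-categories. The infinite symmetric product goes back to
Dold and Thom \cite{DT}; for a general categorical treatment see Keidar and Yanovski \cite{KY}.

After the definitions in \S\ref{s:sym}, we carry out step~(2) in \S\ref{s:sp} and step~(1) in
\S\ref{s:day}. Theorem~\ref{t:main} is deduced in \S\ref{s:adm} and \S\ref{s:strong}. It does not
depend on the last two sections, which contain rectification and the two examples. We do not treat
the transport of algebras between different model categories \cite[\S8]{PS}.

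\section{Symmetricity properties}\label{s:sym}

Throughout, $\C$ is a complete and cocomplete closed symmetric monoidal category with unit $1$.
Model structures on $\C$ satisfy the pushout product axiom, and no unit axiom is assumed. We write
$\cell(K)$ for the class of transfinite composites of cobase changes of maps in $K$, and $\pp$ for
the pushout product. For a nonempty finite family of maps $x=(x_i)$ and positive integers $n=(n_i)$,
the group $\Sigma_n=\prod_i\Sigma_{n_i}$ acts on
$x^{\pp n}=x_1^{\pp n_1}\pp\dots\pp x_e^{\pp n_e}$. A subscript $\Sigma_n$ denotes coinvariants.

We use two standard properties of the pushout product with a map $y\colon Y\to Y'$.
\begin{enumerate}
\item[(P1)] If $u$ is a cobase change of $x$, then $u\pp y$ is a cobase change of $x\pp y$.
\item[(P2)] If $u\in\cell(K)$, then $u\pp y\in\cell(K\pp y)$.
\end{enumerate}
The first follows by pasting pushout squares. For the second, given a chain
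$(M_\alpha)_{\alpha\le\lambda}$, use the chain
$(M_\alpha\otimes Y')\sqcup_{M_\alpha\otimes Y}(M_\lambda\otimes Y)$ and (P1). All chains are
understood to be continuous at limit ordinals.

A map $X\to X'$ in a model category is an \emph{h-cofibration} if $-\sqcup_XX'$ preserves weak
equivalences between objects under $X$ \cite{BB}. It is \emph{acyclic} if it is also a weak
equivalence. The following notions are those of \cite[\S2 and Definition~6.1]{PS}.

\begin{definition}
Let $\cS$ be the closure under cobase change and transfinite composition of the maps
$Y\otimes_{\Sigma_n}x^{\pp n}$, where $x$ is a family of cofibrations and $Y$ is any object with a
$\Sigma_n$-action. Note that $\cS$ contains the cofibrations.
\begin{enumerate}[(i)]
\item $\C$ is \emph{symmetric h-monoidal} if $Y\otimes_{\Sigma_n}x^{\pp n}$ is an (acyclic)
h-cofibration for all $Y$ and all families $x$ of (acyclic) cofibrations. It is \emph{h-monoidal} if
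this holds for a single map $x$ and $n=1$.
\item $\C$ is \emph{symmetroidal} if $y\pp_{\Sigma_n}x^{\pp n}$ is an (acyclic) cofibration for all
such $x$ and all $\Sigma_n$-maps $y$ that are cofibrations in $\C$.
\item A cofibrantly generated $\C$ is \emph{admissibly generated} if the sources and targets of its
generating cofibrations are small relative to $\cS$. It is \emph{strongly admissibly generated} if
they are finite relative to $\cS$, meaning that the functors they corepresent preserve colimits of
all chains in $\cS$ indexed by limit ordinals.
\item $\C$ is \emph{tractable} if every (acyclic) cofibration lies in the weak saturation of the
(acyclic) cofibrations with cofibrant source.
\item For a finite sequence of colors $s$, let $\Sigma_s$ be the group of permutations fixing $s$.
An operad $O$ is \emph{weakly well-pointed} if the units $1\to O(w;w)$ are cofibrations and all
other $O(s;w)$ are cofibrant in $\C$. It is \emph{well-pointed} if the latter are projectively
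cofibrant as $\Sigma_s$-objects.
\end{enumerate}
\end{definition}

Taking $Y=1$ shows that an h-monoidal category is left proper. In a left proper model category,
pushouts along h-cofibrations are homotopy pushouts \cite[\S1]{BB}. In particular, cobase changes
of acyclic h-cofibrations are weak equivalences. The next lemma adapts an argument of Hovey
\cite[Corollary~7.4.2]{Hovey}.

\begin{lemma}\label{l:chain}
If $\C$ is strongly admissibly generated, colimits of chains in $\cS$ are homotopy colimits. In
particular, a transfinite composite of weak equivalences that lie in $\cS$ is a weak equivalence.
\end{lemma}

\begin{proof}
Given such a chain $(M_\alpha)_{\alpha\le\lambda}$, we construct a chain $(Q_\alpha)$ of
cofibrations between cofibrant objects with compatible acyclic fibrations $Q_\alpha\to M_\alpha$.
Start with a cofibrant replacement of $M_0$. At a successor ordinal, factor
$Q_\alpha\to M_{\alpha+1}$. At a limit ordinal, take the colimit. By finiteness, a lifting problem
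for a generating cofibration against this colimit comes from an earlier stage, where it has a
solution. This proves the first claim. If the maps $M_\alpha\to M_{\alpha+1}$ are weak equivalences,
then $(Q_\alpha)$ is a chain of acyclic cofibrations, which proves the second.
\end{proof}

\section{Infinite symmetric products}\label{s:sp}

In this section $\D$ is any complete and cocomplete closed symmetric monoidal category. We put
$\Sym^nZ=(Z^{\otimes n})_{\Sigma_n}$, so that $\Sym Z=\coprod_n\Sym^nZ$ is the free commutative
monoid on $Z$. Given $u\colon1\to Z$, multiplication by $u$ defines a sequence
\[
1=\Sym^0Z\xrightarrow{t_1}\Sym^1Z\xrightarrow{t_2}\Sym^2Z\to\cdots,
\]
whose colimit is the infinite symmetric product $\SP(Z)$.

\begin{lemma}\label{l:sp}
\begin{enumerate}[(i)]
\item $\SP(Z)$ is initial among commutative monoids $B$ with a map $Z\to B$ that takes $u$ to the
unit.
\item The map $t_n$ is isomorphic to $(u^{\pp n})_{\Sigma_n}$.
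\end{enumerate}
\end{lemma}

\begin{proof}
(i) The products $\Sym^mZ\otimes\Sym^nZ\to\Sym^{m+n}Z$ are associative, commutative, unital and
compatible with the transition maps. Since $\otimes$ preserves colimits, they make $\SP(Z)$ a
commutative monoid. A homomorphism extending $Z\to B$ must be given on $\Sym^nZ$ by the $n$-fold
product in $B$. These maps are multiplicative, and they are compatible with the $t_n$ because $u$
goes to the unit.

(ii) The source of $u^{\pp n}$ is the colimit of the objects $Z^{\otimes T}$ over the proper subsets
$T$ of $\{1,\dots,n\}$, with maps that insert $u$. Subsets of equal size are permuted transitively.
Hence a $\Sigma_n$-invariant map from this colimit to an object $B$ is a family of maps
$\Sym^kZ\to B$, $0\le k<n$, compatible with the transition maps. Such a family is the same as a
single map $\Sym^{n-1}Z\to B$. Under this identification, the quotient of $u^{\pp n}$ is $t_n$.
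\end{proof}

We obtain the known filtration for commutative monoids, which White \cite{White} proves by an
inductive construction.

\begin{proposition}\label{p:comm}
Let $x\colon X\to X'$ be a map in $\D$, and let $A\to B$ be a cobase change of $\Sym x$ in the
category of commutative monoids. In $\D$, the map $A\to B$ is the composite of a sequence whose
$n$th map is a cobase change of $A\otimes(x^{\pp n})_{\Sigma_n}$, for $n\ge1$.
\end{proposition}

\begin{proof}
We work in the closed symmetric monoidal category of $A$-modules. Its unit is $A$, its colimits are
computed in $\D$, and its commutative monoids are the commutative monoids under $A$. Let
$u\colon A\to Z$ be the cobase change of $A\otimes x$ along the module map $A\otimes X\to A$ induced
by the attaching map. For a commutative monoid $E$ under $A$, a module map $Z\to E$ taking $u$ to
the unit is the same as an extension of $X\to A\to E$ to $X'$. So $B=\SP(Z)$ by
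Lemma~\ref{l:sp}(i).

The functor $A\otimes-$ is strong symmetric monoidal and preserves colimits. Applying (P1) to each
factor, we see that the equivariant square from $A\otimes x^{\pp n}$ to $u^{\pp n}$ is a pushout.
Now take coinvariants and use Lemma~\ref{l:sp}(ii).
\end{proof}

\section{Algebras as commutative monoids}\label{s:day}

Fix a $W$-colored symmetric operad $O$ in $\C$. Its \emph{symmetric monoidal envelope} $\cP$ is the
small symmetric monoidal $\C$-category whose objects are the finite sequences of colors, with
\[
\cP(s,t)=\coprod_{\phi}\ \bigotimes_j O(s|_{\phi^{-1}(j)};t_j).
\]
Here $\phi$ runs through the maps from the index set of $s$ to that of $t$. Composition comes from
$O$, and the monoidal product is concatenation. For a single color $w$ we have $\cP(s,w)=O(s;w)$.

Let $\D$ be the category of $\C$-functors $\cP\to\C$. Limits, colimits and tensors with objects of
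$\C$ are computed objectwise. Put $h_s=\cP(s,-)$. We use the following standard result of Day
\cite{Day}; see also \cite[\S\S21--22]{MMSS}. The convolution
\[
(M*N)(r)=\int^{s,t}M(s)\otimes N(t)\otimes\cP(st,r)
\]
is a closed symmetric monoidal structure on $\D$ with unit $h_\emptyset$. It commutes with tensors,
it satisfies $h_s*h_t\cong h_{st}$ compatibly with the symmetries, and its category $\CMon(\D)$ of
commutative monoids is the category of lax symmetric monoidal $\C$-functors $\cP\to\C$.

An $O$-algebra $A$ defines such a functor,
\[
LA(s)=A_{s_1}\otimes\dots\otimes A_{s_m},
\]
on which the summand $\phi$ acts by applying its $j$th operation to the factors in $\phi^{-1}(j)$.
In particular $LA(w)=A_w$. Conversely, a lax symmetric monoidal functor $B$ defines an algebra $RB$
with $(RB)_w=B(w)$ and operations
\[
O(s;w)\otimes\bigotimes_iB(s_i)\to\cP(s,w)\otimes B(s)\to B(w).
\]
Write $F_cX$ for the free $O$-algebra on an object $X\in\C$ placed in color $c$.

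\begin{lemma}\label{l:adj}
The functor $L\colon\Alg_O\to\CMon(\D)$ is left adjoint to $R$, and
$LF_cX\cong\Sym(X\otimes h_c)$.
\end{lemma}

\begin{proof}
A monoidal transformation $LA\to B$ is determined by its components $A_w\to B(w)$, since its
component at $s$ must be $\bigotimes A_{s_i}\to\bigotimes B(s_i)\to B(s)$. For an arbitrary family
of maps $A_w\to B(w)$, this formula is compatible with products, units and permutations. Every
summand of $\cP(s,t)$ acts as a permutation followed by a tensor product of operations. So it is
enough to check naturality on the objects $\cP(s,w)$, where it says that $A\to RB$ is a map of
algebras. Finally, both $LF_cX$ and $\Sym(X\otimes h_c)$ corepresent $B\mapsto\C(X,B(c))$.
\end{proof}

A \emph{colored map} is a pair $(x,c)$ of a map in $\C$ and a color. For a class $I$ of colored
maps, let $FI$ be the class of the maps $F_cx$. An algebra is \emph{$I$-cellular} if the map to it
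from the initial algebra lies in $\cell(FI)$. A \emph{monomial} in $I$ is a map in $\D$ of the form
\begin{equation}\label{eq:mono}
\bigl((x_1\otimes h_{c_1})^{\pp n_1}\pp\dots\pp(x_e\otimes h_{c_e})^{\pp n_e}\bigr)_{\Sigma_n}
\cong h_s\otimes_{\Sigma_n}x^{\pp n},
\end{equation}
where $e\ge1$, $(x_i,c_i)\in I$, and $s$ lists each $c_i$ exactly $n_i$ times. Its value at $w$ is
$O(s;w)\otimes_{\Sigma_n}x^{\pp n}$. Let $K_I$ be the class of monomials. Concatenating families
shows that \emph{$K_I$ is closed under pushout products}.

\begin{theorem}\label{t:cells}
Let $A\to B$ be a map in $\cell(FI)$, and let $w\in W$.
\begin{enumerate}[(i)]
\item The map $A_w\to B_w$ is a transfinite composite of cobase changes of maps
$Y\otimes_{\Sigma_n}x^{\pp n}$, where $(x,c)\in I$, $n\ge1$, and $Y$ is a $\Sigma_n$-object of $\C$.
\item If $A$ is $I$-cellular, then $h_\emptyset\to LA$ and $LA\to LB$ lie in $\cell(K_I)$. Hence
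$O(\emptyset;w)\to A_w$ and $A_w\to B_w$ are transfinite composites of cobase changes of the maps
$O(s;w)\otimes_{\Sigma_n}x^{\pp n}$ given by \eqref{eq:mono}.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor $L$ and evaluation at $w$ preserve colimits, and $\CMon(\D)\to\D$ preserves filtered
colimits. By transfinite induction, starting in (ii) from the initial algebra, we may assume that
$A\to B$ is a cobase change of a single $F_cx$. In (ii) we may also assume that the unit
$\eta\colon h_\emptyset\to LA$ lies in $\cell(K_I)$.

By Lemma~\ref{l:adj} and Proposition~\ref{p:comm}, the map $LA\to LB$ is a composite of cobase
changes of the maps $LA*k_n$, where $k_n$ is the monomial $h_{c^n}\otimes_{\Sigma_n}x^{\pp n}$. The
value of $LA*k_n$ at $w$ is $Y\otimes_{\Sigma_n}x^{\pp n}$ with $Y=(LA*h_{c^n})(w)$, which
proves~(i). Moreover, $LA*k_n$ is a cobase change of $k_n$ followed by $\eta\pp k_n$. By (P2), the
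latter lies in $\cell(K_I\pp k_n)\subset\cell(K_I)$, which proves~(ii).
\end{proof}

\begin{remark}\label{r:ns}
A nonsymmetric operad has the same algebras as its symmetrization $O$, in which $O(s;w)$ is a
coproduct indexed by the linear orders on the inputs. In this case
\[
Y=\int^tLA(t)\otimes O(tc^n;w)
\]
splits according to the order induced on the last $n$ inputs, because substitution into the other
inputs does not change this order. The group $\Sigma_n$ permutes the summands freely and
transitively. So the maps in Theorem~\ref{t:cells}(i) have the form $Y'\otimes x^{\pp n}$.
\end{remark}

\section{Admissibility of operads}\label{s:adm}

The monad $O\circ-$ preserves filtered colimits and reflexive coequalizers. So $\Alg_O$ is complete
and cocomplete, and its filtered colimits are computed in $\C^W$. Let $I$ and $J$ be sets of
generating cofibrations and generating acyclic cofibrations of $\C$, placed in all colors. Kan's
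transfer theorem \cite[Theorem~11.3.2]{Hirschhorn} states that $O$ is admissible if $FI$ and $FJ$
permit the small object argument and all maps in $\cell(FJ)$ are colorwise weak equivalences.

\begin{theorem}\label{t:adm}
Let $\C$ satisfy (a) or (b) of Theorem~\ref{t:main}. Suppose that every cobase change of
$Y\otimes_{\Sigma_n}x^{\pp n}$ is a weak equivalence, for every acyclic cofibration $x$, every
$n\ge1$ and every $\Sigma_n$-object $Y$. Then every colored symmetric operad in $\C$ is admissible.
For nonsymmetric operads the case $n=1$ of the hypothesis suffices.
\end{theorem}

By \S\ref{s:sym}, the hypothesis holds if $\C$ is symmetric h-monoidal, or if it is left proper and
satisfies the acyclic part of that condition.

\begin{proof}
By Theorem~\ref{t:cells}(i), every component of a map in $\cell(FJ)$ is a transfinite composite of
weak equivalences lying in $\cS$. It is a weak equivalence by assumption in case (a), and by
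Lemma~\ref{l:chain} in case (b). For a nonsymmetric operad, use Remark~\ref{r:ns} and the fact that
$x^{\pp n}$ is an acyclic cofibration.

By Theorem~\ref{t:cells}(i) again, all components of maps in $\cell(FI)$ or $\cell(FJ)$ lie in
$\cS$. By adjunction, it remains to see that the sources of $I$ and $J$ are small relative to $\cS$.
In case (a) all objects are small. In case (b) this is assumed for $I$, and it follows for all
cofibrant objects, since colimits and retracts of small objects are small
\cite[\S10.4]{Hirschhorn}. By tractability, we can choose $J$ to have cofibrant sources.
\end{proof}

\section{Strong admissibility of operads}\label{s:strong}

The two cases below are proved separately in \cite[Proposition~6.3 and Theorem~6.7]{PS}. Here both
come down to inspecting the monomials.

\begin{theorem}\label{t:strong}
Let $\C$ be cofibrantly generated and let $O$ be admissible. If $O$ is well-pointed, or if $O$ is
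weakly well-pointed and $\C$ is symmetroidal, then $O$ is strongly admissible.
\end{theorem}

\begin{proof}
Let $x$ be a family of cofibrations. We check that $O(s;w)\otimes_{\Sigma_n}x^{\pp n}$ is a
cofibration. If $s=(w)$, it is a cobase change of $x$ followed by $(1\to O(w;w))\pp x$. For all
other $s$, the symmetroidal case holds by definition. In the well-pointed case,
$\emptyset\to O(s;w)$ is a retract of a cell complex on maps $\Sigma_s\cdot i$ with $i$ a
cofibration. The map $(\Sigma_s\cdot i)\pp_{\Sigma_n}x^{\pp n}$ is a coproduct of copies of the
cofibration $i\pp x^{\pp n}$, so the claim follows from (P2). Since $O(\emptyset;w)$ is cofibrant,
Theorem~\ref{t:cells}(ii) gives:
\begin{equation}\label{eq:cof}
\text{if $A$ is $I$-cellular and $A\to B$ lies in $\cell(FI)$, then $\emptyset\to A_w\to B_w$ are
cofibrations.}
\end{equation}

The rest is the usual retract argument. The sources of $I$ are small relative to cofibrations
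\cite[Theorem~10.5.27]{Hirschhorn}. So by \eqref{eq:cof}, the small object argument for $FI$ applies
to every map with $I$-cellular source. Let $A\to B$ be a cofibration of algebras with $A$ cofibrant.
Then $A$ is a retract of an $I$-cellular algebra $A'$, and $A\to B$ is a retract of the cofibration
$A'\to A'\sqcup_AB$. The latter is a retract of a map in $\cell(FI)$ with source $A'$. Now apply
\eqref{eq:cof}.
\end{proof}

Pavlov and Scholbach also state a technical variant, with symmetroidality assumed only relative to
a class of maps built from $O$ \cite[Theorem~6.7]{PS}. It is not needed for Theorem~\ref{t:main},
but is covered by the following criterion. For a map $z$ in $\C^W$, put
$z^{\pp s}=z_{s_1}\pp\dots\pp z_{s_m}$.

\begin{proposition}
Let $\C$ be cofibrantly generated and let $O$ be admissible. Suppose that the objects
$O(\emptyset;w)$ are cofibrant, as is necessary, and that $O(s;w)\otimes_{\Sigma_s}z^{\pp s}$ is a
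cofibration for all nonempty $s$, all $w$, and all cofibrations $z$ in $\C^W$. Then $O$ is strongly
admissible.
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:cof}. Suppose first that all cells of $A$ and $B$ are cofibrations
with cofibrant source. Consider a lifting problem for $A_w\to B_w$ against an acyclic fibration
$p\colon E\to E'$. By Theorem~\ref{t:cells}(ii), it is enough to show that $k(w)$ has the left
lifting property against $p$ for each monomial $k$ in these cells.

Write $k$ as in \eqref{eq:mono}, and let $z$ be the coproduct of the colored maps $(x_i,c_i)$. The
cofibration $O(s;w)\otimes_{\Sigma_s}z^{\pp s}$ has the form $k(w)\sqcup k'$. Its target is
cofibrant, by the hypothesis applied to the map from $\emptyset$ to the target of $z$. This target
also maps to $B_w$, hence to $E'$, hence to $E$. So there exists a commutative square from $k'$ to
$p$. Every square from $k(w)$ to $p$ therefore extends to $k(w)\sqcup k'$, and so has a lift.

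The general case follows by transfinite induction. Indeed, a cell $X\to X'$ attached to an algebra
$A$ with $A_c$ cofibrant can be replaced by its cobase change $A_c\to A_c\sqcup_XX'$.
\end{proof}

\section{Rectification of algebras over operads}\label{s:rect}

In this section $\C$ is tractable and symmetric h-monoidal. We assume that it is strongly
admissibly generated, or that it is admissibly generated and its weak equivalences are stable under
filtered colimits. Admissible generation ensures that cofibrant algebras are retracts of cellular
ones, which is also used in \cite[Theorem~7.5]{PS}. In both cases, colimits of chains in $\cS$ are
homotopy colimits.

A map $f\colon O\to P$ of $W$-colored operads is \emph{symmetric flat} if the maps $f(s;w)$ and
$f(s;w)\pp_{\Sigma_s}z^{\pp s}$ are weak equivalences for all cofibrations $z$ in $\C^W$.

\begin{theorem}\label{t:rect}
Let $f\colon O\to P$ be a map of admissible operads. The Quillen adjunction
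$f_*\colon\Alg_O\rightleftarrows\Alg_P\colon f^*$ is a Quillen equivalence if and only if $f\circ V$
is a weak equivalence for all cofibrant $V\in\C^W$. This holds if $f$ is symmetric flat.
\end{theorem}

\begin{proof}
Since $f^*$ creates weak equivalences, the adjunction is a Quillen equivalence if and only if its
unit is a weak equivalence on cofibrant algebras. On $O\circ V$ the unit is $f\circ V$, so the
condition is necessary.

The map $f$ induces a symmetric monoidal functor $\varphi$ between the envelopes. Left Kan extension
$\varphi_!$ preserves colimits, tensors and the objects $h_s$, and is strong symmetric monoidal
\cite{IK}. We have $\varphi_!L\cong Lf_*$, since the right adjoints agree. Fix $w$, and let
\[
\theta_M\colon M(w)\to(\varphi_!M)(w)
\]
be given by the unit of $\varphi_!$. Then $\theta_{h_s}=f(s;w)$, and $\theta_{LA}$ is the unit map
$A_w\to(f_*A)_w$. The source and target of $\theta$ preserve colimits, and they send monomials in
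cofibrations to h-cofibrations in $\cS$. Thus:
\begin{enumerate}
\item[($*$)] Both functors take cobase changes of such monomials to homotopy pushouts, and their
transfinite composites to homotopy colimits.
\end{enumerate}
If $V$ is a coproduct of cofibrant objects $V_i$ placed in colors $c_i$, then $L(O\circ V)$ is the
coproduct of $h_\emptyset$ and of the targets of the monomials in the maps $\emptyset\to V_i$, one
for each nonzero finitely supported multi-index. By ($*$), the map $(f\circ V)_w$ is the homotopy
coproduct of the values of $\theta$ on these summands. Taking one $V_i$ of each color proves the
last assertion of the theorem.

Now assume that $f\circ V$ is a weak equivalence for all cofibrant $V$. Taking $V=\emptyset$ shows
that $\theta_{h_\emptyset}$ is one. By tractability, it suffices to show that $\theta_{LA}$ is a weak
equivalence when $A$ is cellular and its cells have cofibrant sources. Fix an object $Z$ of $\C$,
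and call $M\in\D$ \emph{good} if $\theta_M$ induces a weak equivalence on derived mapping spaces
$\Map(-,Z)$. It is enough to show that $LA$ is good for every $Z$. We may assume that $\Map(A_w,Z)$
is nonempty, since otherwise both mapping spaces are empty. By ($*$), an object is good if it is
obtained from a good object by attaching monomials in cofibrations whose sources and targets are
good. In view of Theorem~\ref{t:cells}(ii), the following claim finishes the proof.

\emph{Claim.} Let $k$ be a monomial \eqref{eq:mono} in cofibrations $x_i\colon X_i\to X_i'$, where
$X_i$ is cofibrant and $X_i'$ admits a map to $A_{c_i}$. Then the source and target of $k$ are good.

For the target, let $V$ be the coproduct of the $X_i'$, placed in the colors $c_i$. There is a map
$O\circ V\to A$, so $\Map((f\circ V)_w,Z)$ is a weak equivalence between nonempty spaces. It is a
product of maps, one for each summand above. Each factor is a retract of the product, and so is a
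weak equivalence. The target of $k$ is one of these summands.

For the source, we use induction on the sum $d$ of those $n_i$ for which $X_i\ne\emptyset$. The
source of $x^{\pp n}$ is the colimit of a punctured cube. Filtering the cube by the number of factors
$X_i'$ builds the source of $k$ from $\emptyset$ by attaching one monomial for each multi-index
$l\le n$ with $l\ne n$. This monomial has $l_i$ factors $x_i$ and $n_i-l_i$ factors
$\emptyset\to X_i$. If $X_i=\emptyset$ for some $i$ with $l_i<n_i$, it is the identity of
$\emptyset$ and can be omitted. Otherwise it satisfies the hypotheses of the claim and has smaller
$d$.
\end{proof}

\begin{remark}
Suppose that coproducts in $\C$ reflect weak equivalences and that $f_*$ is a Quillen equivalence.
The same induction then shows that $\theta$ is a weak equivalence on the source and target of every
monomial in cofibrations with cofibrant source. By ($*$), the maps
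$f(s;w)\pp_{\Sigma_n}x^{\pp n}$ are weak equivalences for all such $x$. This is the converse
assertion about symmetric flatness in \cite[Theorem~7.5]{PS}, for cofibrations with cofibrant
source. The passage to all cofibrations is a saturation result of \cite{PSsym}, which does not
involve algebras and which we do not reprove.
\end{remark}

\section{Examples}

We finish by justifying the two hypotheses discussed after Theorem~\ref{t:main}. A complete lattice
with a commutative monoid structure that distributes over joins is a locally presentable closed
symmetric monoidal category. Pushouts are joins, group actions are trivial, and every model
structure is combinatorial and hence admissibly generated. In describing classes of maps we omit
the identities.

\begin{example}\label{e:one}
\emph{In (b), admissible generation is not enough.} Let $\C=[0,\infty]$ under multiplication, with
$0\cdot\infty=0$. Declare a map $a<b$ to be a weak equivalence if $0<a<b<\infty$, a cofibration if
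$b\le1$ or $b=\infty$, and a fibration if $a=0$ or $a\ge1$. The acyclic cofibrations are then the
maps $0<a<b\le1$, and the acyclic fibrations are the maps $1\le a<b<\infty$. The lifting axioms are
immediate. A map that is not a cofibration factors through $\max(a,1)$, and one that is not a
fibration factors through $\min(b,1)$. So this is a model structure.

The pushout product of $a<b$ and $a'<b'$ is $\max(ab',a'b)\le bb'$, and the pushout product axiom
follows. Joins and products with a fixed element preserve weak equivalences, so $\C$ is symmetric
h-monoidal. It is tractable, since a cofibration $a<b$ is a cobase change of $0<b$ and acyclic
cofibrations have cofibrant source.

Consider the operad with $O(0)=0$ and $O(n)=2^{n-1}$ for $n\ge1$. The free algebra on $a$ is
$\sup_{n\ge1}2^{n-1}a^n$. The free functor therefore takes the acyclic cofibration $\frac12<1$ to
$\frac12<\infty$, which is not a weak equivalence. So $O$ is not admissible.
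\end{example}

\begin{example}\label{e:two}
\emph{Without left properness, the acyclic part of symmetric h-monoidality is not enough.} Let $\C$
be the six-element lattice
\[
0<e<y<t<\top,\qquad e<1<t,
\]
with $y$ and $1$ incomparable. Multiply elements of $\{1,t,\top\}$ by taking their maximum, and let
all products within $\{0,e,y\}$ be $0$. Let $1$ and $t$ act on $\{0,e,y\}$ as the identity, and put
$\top\cdot0=0$ and $\top e=\top y=y$. This product is associative and monotone, and it preserves the
only nontrivial join, $1\vee y=t$.

Take as weak equivalences the maps within $\{0,e,y\}$ and the map $t<\top$. Take as cofibrations the
maps with target $e$, $1$ or $t$, and as fibrations the maps with nonzero source. The only acyclic
cofibration is $0<e$, and the acyclic fibrations are $e<y$ and $t<\top$. The model axioms follow by
inspection. The pushout product axiom holds because $\{0,e,1,t\}$ is closed under products and
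contains $\{0,e\}$ as an ideal. Condition (a) holds since $\C$ is finite.

For a family $x$ of acyclic cofibrations, $Y\otimes x^{\pp n}$ is an identity, $0<e$ or $0<y$. These
are acyclic h-cofibrations, because $-\vee e$ and $-\vee y$ preserve weak equivalences. Now let $O$
have two colors $c$ and $d$, with $O(c;c)=O(d;d)=1$, $O(c;d)=\top$, and all other entries $0$.
Attaching $0<e$ in color $c$ to the algebra $(0,1)$ gives $(e,1\vee y)=(e,t)$. As $1<t$ is not a weak
equivalence, $O$ is not admissible.
\end{example}

\end{document}
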